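# Sharp Stability Threshold for Solitonic Bound States of Light and Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark soliton in a Bose–Einstein condensate can guide the light that shapes it. Das, Khan and Pathak found exact solutions of this kind and inferred their stability from a Vakhitov–Kolokolov-like criterion. Here their stability is determined with the back-action of the atoms on the light included. Let $g>0$ be the atom-atom coupling, $\alpha<g$ the light-matter coupling and $\theta$ the Mach angle. We prove nonlinear orbital stability whenever $g\cos^2\theta+\alpha\sin^2\theta>0$, the black soliton included. For all other parameters we prove linear instability, although the Vakhitov–Kolokolov-like criterion is satisfied. For repulsive light-matter coupling the grey solitons are also the unique global minimizers of the energy at fixed momentum.

## 1 Introduction

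Light exerts a force on cold atoms, and the atoms in turn refract the light. In a Bose–Einstein condensate this feedback can organize both fields. Spontaneous crystallization under two counter-propagating, orthogonally polarized beams was predicted in Ref. [2], the associated instability was observed in Ref. [3], and photon-atom solitons in a deformable optical lattice were studied in Ref. [4].

Das, Khan and Pathak [1] obtained exact localized solutions in the same geometry, with a sech² light pulse in the core of a dark soliton. They applied the criterion $dP/du<0$, where $P$ is the momentum and $u$ the velocity [5]. It holds for every $g>\alpha$, and they singled out attractive light-matter coupling as the regime of stable bound states. However, this criterion was derived for a scalar equation. It omits the response of the light, and both the power and the wave number of the light change along the family on which it was evaluated.

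Rigorous stability theory is available for scalar dark solitons [6–9]. For two-component systems, dark-bright waves were constructed in Refs. [10, 11], and explicit ones were tested numerically in Ref. [12]. Kowalczyk, Mederski and Miranda [13] recently proved orbital stability of the branch whose second component vanishes. Refs. [11, 13] list the stability of waves with a nonzero second component as open. Those works concern a second Schrödinger field. We know of no stability theorem for the Helmholtz field considered here.

We show that the solitons of Ref. [1] are stable below the sound velocity of the *unilluminated* condensate, and linearly unstable at and above it. With repulsive coupling they are therefore always stable, while with attractive coupling the fast ones are not. The main new tool is an optimal inequality between the second variations of the dark soliton energy and of the guided-mode eigenvalue.

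Section 2 sets up the model. Section 3 states and proves the stability threshold. Section 4 examines the energy and the sense in which the solitons are bound states, and Section 5 concludes.

## 2 The Model

The untrapped cigar-shaped condensate and the light obey [1]

$$
i\psi_t=-\tfrac12\psi_{xx}+g(|\psi|^2-\sigma_0)\psi+\alpha I\psi,\qquad E_{xx}+(k_0^2+\kappa|\psi|^2)E=0,\tag{1}
$$

where $I=|E|^2$ and $\sigma_0$ is the background density. As for the solutions of Ref. [1], we take $g>0$, $g>\alpha$ and $\kappa=-2(g-\alpha)$. We measure length in units of $\zeta=[(g-\alpha)\sigma_0]^{-1/2}$, time in units of $\zeta^2$, and $|\psi|^2$ and $I$ in units of $\sigma_0$. With $V=1-|\psi|^2$,

$$
i\psi_t=-\tfrac12\psi_{xx}-(1+\beta)V\psi+\beta I\psi,\qquad -E_{xx}-2VE=-\lambda E,\tag{2}
$$

where $\beta=\alpha/(g-\alpha)>-1$ and $\lambda=2-k_0^2\zeta^2$.

The Helmholtz equation does not fix the amplitude of a localized field, so a closure is needed for the dynamics. We let the light follow the fundamental guided mode adiabatically, with constant power $N$:

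$$
I=N\phi_V^2,\qquad \lambda(V)=\sup_{\|\phi\|=1}\int(2V\phi^2-\phi_x^2)\,dx .\tag{3}
$$

Here $\phi_V$ is the maximizer, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$. Our stability proof also covers the other natural closure, in which $k_0$ is constant and $N$ varies.

Since $\lambda'(V)=2\phi_V^2$, and since the net optical force $\int V_xI$ vanishes by translation invariance of $\lambda$, the energy and momentum

$$
H_N=\int\Big(\tfrac12|\psi_x|^2+\tfrac{1+\beta}{2}V^2\Big)dx-\tfrac{\beta N}{2}\lambda(V),\qquad P=-\int Vv\,dx\tag{4}
$$

are conserved. Here $v=\partial_x\arg\psi$. If $\psi$ may vanish, $P$ is defined modulo $2\pi$ as the limit of $\int_{-R}^R\operatorname{Im}(\bar\psi\psi_x)-[\arg\psi]_{-R}^R$ [8].

Near the solitons, $-\lambda$ is a simple isolated eigenvalue, so $\lambda$ and $\phi_V\in H^2$ depend analytically on $V\in L^2$. The optical term is then locally Lipschitz in $H^1$. The usual contraction argument [14] gives a unique finite-energy solution, which continues as long as it stays near the soliton orbit.

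For non-vanishing $\psi$ we use $U=(V,v)\in X=H^1\times L^2$. If $S$ exchanges the two components, the equation of motion is

$$
U_t=S\partial_xH_N'(U),\qquad\text{and}\qquad S\partial_xP'(U)=-U_x .\tag{5}
$$

## 3 Solutions

### 3.1 Localized modes

Put $u=\sin\theta$ and $c=\cos\theta>0$. The solitons of Ref. [1] are $\psi=\Psi(x-ut)$, with

$$
\Psi=c\tanh cx+iu,\qquad V=I=W:=c^2\operatorname{sech}^2cx,\qquad N=2c,\quad\lambda=c^2 .\tag{6}
$$

We write $\rho=1-W$ and $U_c=(W,-uW/\rho)$. A dot denotes $d/dc$ along this family. We shall use

$$
W'^2=4W^2(c^2-W),\qquad W''=4c^2W-6W^2 .\tag{7}
$$

Far from the core there is no light, so the sound velocity is $\sqrt{1+\beta}$, whereas the family extends to $|u|=1$. There are two regimes.

- **Case I** ($\alpha\ge0$): every soliton is subsonic.
- **Case II** ($\alpha<0$): the solitons with $u^2\ge1+\beta$ are sonic or supersonic.

For $u\neq0$, the distance to the soliton orbit is $d(\psi)=\inf_y\|U(\cdot+y)-U_c\|_X$. For $u=0$, following Ref. [9], it is the infimum over $y,\vartheta$ of

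$$
\|e\|_*=\|e_x\|+\|\sqrt W e\|+\|V(\cdot+y)-W\|,\qquad e=\exp(i\vartheta)\,\psi(\cdot+y)-\Psi .
$$

Below, $P'$ stands for $P'(U_c)$.

**Theorem 1.** *Let $\beta>-1$ and $|u|<1$.*

*(i) If $u^2<1+\beta$, the soliton is nonlinearly orbitally stable. There is a constant $C$ such that, whenever $d(\psi_0)+|N-2c|$ is small enough, the solution is global and*

$$
\sup_t d(\psi(t))\le C\big(d(\psi_0)+|N-2c|\big).
$$

*(ii) Let $u^2\ge1+\beta$ and $N=2c$, and let $\xi_0\in X$ satisfy $P'\xi_0\neq0$. The solution of the linearized equation with datum $\xi_0$ is unbounded in $X$, even modulo the translation mode. Moreover, for every $A>0$ there is a time $t_A$ with the following property. For all small $\epsilon>0$, the nonlinear solution with datum $U_c+\epsilon\xi_0$ reaches $d>A\epsilon$ before $t_A$.*

Thus the bound in (i) holds if and only if $u^2<1+\beta$. In the original variables this condition is

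$$
\boxed{\,g\cos^2\theta+\alpha\sin^2\theta>0\,}.
$$

By continuity of $\phi_V$, the light in (i) also stays close to its profile (6).

### 3.2 Stability analysis

**Splitting of the energy.** Write $H=H_{2c}=\mathcal E+\beta D(V)$, where

$$
\mathcal E=\tfrac12\int(|\psi_x|^2+V^2)\,dx,\qquad D(V)=\tfrac12\|V\|^2-c\lambda(V).
$$

Here $\mathcal E$ is the scalar Gross–Pitaevskii energy, for which $\Psi$ is the ordinary dark soliton. We claim that

$$
0\le D(V)-D(W)\le\tfrac12\|V-W\|^2 .\tag{8}
$$

Keller's inequality [15, 16] states that $\lambda(V)^{3/2}\le\frac34\|V\|^2$ for all real $V\in L^2$. Hence $D(V)\ge\frac23\lambda^{3/2}-c\lambda\ge-c^3/3=D(W)$. For the upper bound, insert $\phi_W=\sqrt{W/2c}$ in Eq. (3). This gives $c\lambda(V)\ge c\lambda(W)+\langle W,V-W\rangle$, which proves the claim.

Consequently $D'(W)=0$ and $D''(W)=1-K$, where $K=c\lambda''(W)$ is symmetric and

$$
0\le K\le1 .
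$$

Physically, $Kf$ is the change of intensity caused by a change $f$ of $V$ at fixed power. Differentiating $2c\phi_W^2=W$ with respect to $x$ and to $c$ gives

$$
(1-K)W'=0,\qquad(1-K)\dot W=W/c .\tag{9}
$$

**Second variation for $u\ne0$.** Completing a square,

$$
\mathcal E-uP=\int\Big[\frac{V_x^2}{8(1-V)}+\frac{V^2}2-\frac{u^2V^2}{2(1-V)}+\frac{1-V}2\Big(v+\frac{uV}{1-V}\Big)^2\Big]dx .
$$

For a perturbation $\xi=(f,\tilde v)$ put $r=\tilde v+uf/\rho^2$. The Hessians $Q_0$ of $\mathcal E-uP$ and $Q$ of $H-uP$ at $U_c$ are

$$
Q_0(\xi)=\langle f,L_0f\rangle+\int\rho r^2,\qquad Q(\xi)=Q_0(\xi)+\beta\langle f,(1-K)f\rangle .\tag{10}
$$

The Sturm–Liouville operator $L_0$ has principal part $-\partial_x(4\rho)^{-1}\partial_x$, annihilates $W'$, and tends to $-\frac14\partial_x^2+c^2$ at infinity. Also,

$$
P'\xi=\int\big[u(\rho^{-2}-1)f-Wr\big]dx .\tag{11}
$$

Along the family, $\mathcal E'(U_c)=uP'$ and $P=\pi\operatorname{sgn}u-2\theta-\sin2\theta$. Differentiation gives

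$$
Q_0(\dot U_c,\xi)=-\frac cu\,P'\xi,\qquad P'\dot U_c=\frac{4c^2}u .\tag{12}
$$

We use the following scalar result of Béthuel, Gravejat and Smets [7, Proposition 1]. There is $\Lambda>0$ such that

$$
Q_0(\xi)\ge\Lambda\|\xi\|_X^2\quad\text{if } P'\xi=0\text{ and }\langle\xi,\partial_xU_c\rangle=0 .\tag{13}
$$

The translation mode $\partial_xU_c$ lies in the kernels of both $Q_0$ and $P'$. So the precise form of the second condition is immaterial, and $Q_0\ge0$ on all of $\ker P'$.

In Case I, Eq. (10) gives $Q\ge Q_0$. In Case II the light lowers the second variation, and the next inequality says by how much.

**Proposition 1.** *If $0<|u|<1$ and $P'\xi=0$, then*

$$
Q_0(\xi)\ge c^2\langle f,(1-K)f\rangle .\tag{14}
$$

*Proof.* Put $h=Kf$ and $w=f-h$. By Eq. (9), $\langle w,W'\rangle=0$, and

$$
m:=\tfrac12\lambda'(W)f=\tfrac1{2c}\langle W,f\rangle=\tfrac12\langle w,\dot W\rangle .
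$$

Define

$$
\chi(x)=\frac1{W(x)}\int_{-\infty}^xW'w=-\frac1{W(x)}\int_x^\infty W'w .
$$

*Step 1: a Hardy inequality.* On either half-line take $z=W/c^2$ as the variable. Then $|dx|=dz/(2cz\sqrt{1-z})$ and $\chi=z^{-1}\int_0^zw\,ds$. The Cauchy–Schwarz inequality with weight $1-s$ gives

$$
\chi(z)^2\le\frac{1-z/2}{z}\int_0^z\frac{w(s)^2}{1-s}\,ds .
$$

Integrate against $dz/(z\sqrt{1-z})$, exchange the integrals, and use

$$
\int_s^1\frac{1-z/2}{z^2\sqrt{1-z}}\,dz=\frac{\sqrt{1-s}}{s}.
$$

The result is $\|\chi\|\le\|w\|$.

*Step 2: an explicit solution of $L_0f_0=w$.* Write $[F]=W'F'-W''F$. Since $L_0W'=0$,

$$
W'L_0F=-\big([F]/4\rho\big)' .\tag{15}
$$

The intensity satisfies $-(\sqrt I)''/(2\sqrt I)=V-\lambda/2$. Linearizing at $I=V=W$ gives $L_1h=w-m$, where $L_1$ is the Hessian of $\int(I_x^2/8I-I^2/2)$ at $W$. This operator has principal part $-\partial_x(4W)^{-1}\partial_x$ and annihilates $W'$. Hence $W'L_1h=-([h]/4W)'$. As $h\in H^2$, the quotient $[h]/W$ vanishes at infinity, and integration yields

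$$
[h]=-4W^2(\chi-m).\tag{16}
$$

Differentiating the first identity in Eq. (7) with respect to $c$ gives $[\dot W]=4cW^2$. Next let

$$
J=-W'\int_0^x\frac{\chi}{W}.
$$

For $x'$ between $0$ and $x$, both $|W'(x)|/W(x')$ and $|W''(x)|/W(x')$ are at most a constant times $\exp(-2c|x-x'|)$. Therefore $J\in H^1$. Fubini's theorem and Eq. (7) give

$$
\langle w,J\rangle=\|\chi\|^2,\qquad[J]=-4W(c^2-W)\chi .
$$

Now set

$$
f_0=c^{-2}\Big(J+u^2h-\frac{u^2m}{c}\dot W\Big)\in H^1 .
$$

Because $c^2-W+u^2W=c^2\rho$, we obtain $[f_0]=-4\rho W\chi$. By Eq. (15), $L_0f_0=w$.

*Step 3: the momentum constraint.* Let $\eta_0=(f_0,-uf_0/\rho^2)$, for which $r=0$. Then $Q_0(\eta_0,\cdot)$ is the pairing of $w$ with the first component. By Eq. (12), $P'\eta_0=-2um/c$. Hence

$$
\eta_1=\eta_0+\frac{u^2m}{2c^3}\dot U_c
$$

lies in $\ker P'$. On $\ker P'$, the form $Q_0(\eta_1,\cdot)$ is still the pairing with $w$. In particular $Q_0(\eta_1,\xi)=\langle w,f\rangle$, and

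$$
c^2Q_0(\eta_1)=\|\chi\|^2+u^2\langle w,h\rangle-\frac{u^2m^2}{c}.
$$

We have $\langle w,h\rangle=\langle f,K(1-K)f\rangle\ge0$ and $u^2<1$. With Step 1, this gives

$$
c^2Q_0(\eta_1)\le\|w\|^2+\langle w,h\rangle=\langle w,f\rangle .
$$

The Cauchy–Schwarz inequality for the non-negative form $Q_0$ on $\ker P'$ now gives

$$
\langle w,f\rangle^2\le Q_0(\eta_1)Q_0(\xi)\le c^{-2}\langle w,f\rangle\,Q_0(\xi),
$$

which is Eq. (14). ∎

Combining Eqs. (10) and (14), we find in both cases

$$
Q\ge\min\Big\{1,\frac{1+\beta-u^2}{c^2}\Big\}\,Q_0\qquad\text{on }\ker P' .\tag{17}
$$

Let $\Delta$ denote the difference from the value at the soliton. We next show that, for $u^2<1+\beta$ and small $d$,

$$
C^{-1}d^2\le|\Delta(H-uP)|+|\Delta P|^2\le Cd^2 .\tag{18}
$$

**Grey solitons.** By the implicit function theorem we can choose $y$ so that $\xi=U(\cdot+y)-U_c$ is orthogonal to $\partial_xU_c$, with $\|\xi\|_X\le Cd$. Then

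$$
\Delta(H-uP)=\tfrac12Q(\xi)+O(\|\xi\|_X^3),\qquad\Delta P=P'\xi+O(\|\xi\|_X^2).
$$

Subtracting a multiple of $\dot U_c$ of size $O(|P'\xi|)$ puts $\xi$ in $\ker P'$. By parity, this preserves the orthogonality. Eqs. (13) and (17) then give $Q(\xi)\ge C^{-1}\|\xi\|_X^2-C|P'\xi|^2$, and Eq. (18) follows.

**The black soliton.** Here $c=1$ and $\Psi=T:=\tanh x$. We combine Eq. (8) with the weighted method of Refs. [9, 13]. Write $e=e_1+ie_2$, and choose $y,\vartheta$ so that $\int We_1=\int WTe_2=0$ and $\|e\|_*\le Cd$. Direct expansion gives

$$
\Delta\mathcal E=\tfrac12q+\tfrac12\|V-W\|^2,\qquad q=\int(|e_x|^2-2W|e|^2).
$$

By Eq. (8),

$$
\tfrac12q+\tfrac12\min\{1,1+\beta\}\|V-W\|^2\le\Delta H\le C\|e\|_*^2 .\tag{19}
$$

Expand $e$ in normalized Legendre polynomials of $T$, with coefficients $\hat e_l$. Then $\|\sqrt We\|^2=\sum|\hat e_l|^2$ and $\|e_x\|^2\ge\sum l(l+1)|\hat e_l|^2$. Hence

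$$
q\ge-2|\hat e_0|^2,\qquad q\ge\tfrac13\big(\|e_x\|^2+\|\sqrt We\|^2\big)-3\big(|\hat e_0|^2+|\hat e_1|^2\big).\tag{20}
$$

It remains to control $\hat e_0\propto\int We_2$ and $\hat e_1\propto\int WTe_1$.

For small $\|e\|_*$, the modulus $|\psi|$ is bounded below on $|x|\ge1$, and modulo $2\pi$

$$
P=\int_{-1}^1\operatorname{Im}(\bar\psi\psi_x)-\arg\frac{\psi(1)}{\psi(-1)}-\int_{|x|>1}Vv=\pi-2\int We_2+O(\|e\|_*^2).
$$

In the expansion, the boundary terms at $\pm1$ cancel because $T^2+W=1$. Thus $|\Delta P|\le C\|e\|_*$ and $|\hat e_0|\le C(|\Delta P|+\|e\|_*^2)$.

Pairing the identity $V-W=-2Te_1-|e|^2$ with $W$ gives $|\hat e_1|\le C(\|V-W\|+\|e\|_*^2)$. Eq. (19) and the first inequality in Eq. (20) give $\|V-W\|^2\le C(|\Delta H|+|\hat e_0|^2)$. The second inequality in Eq. (20) then yields

$$
\|e\|_*^2\le C\big(|\Delta H|+|\Delta P|^2+\|e\|_*^4\big),
$$

and Eq. (18) follows.

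**Proof of Theorem 1(i).** Along the flow, $P$ is constant and

$$
\frac{dH}{dt}=\frac\beta2(N-2c)\frac{d\lambda}{dt}.\tag{21}
$$

Since $|\lambda-c^2|\le Cd$, Eq. (18) gives

$$
d(t)^2\le Cd(0)^2+C|N-2c|\,\big(d(t)+d(0)\big)
$$

as long as $d$ is small. A continuity argument finishes the proof. ∎

Eq. (21) also holds when $N$ depends on time. If $k_0$ is held fixed instead of $N$, its right side vanishes. Every such solution starting near a subsonic soliton therefore obeys $d(t)\le Cd(0)$ throughout its existence.

### 3.3 Onset of instability

Now let $u^2\ge1+\beta$. Then $\beta<0$, $u\ne0$, and $\nu^2:=-(c^2+\beta)/c^2\ge0$. Let $\mathcal L$ be the operator of the form $Q$. We first show that, to linear order, the soliton cannot absorb momentum by readjusting its profile.

**Proposition 2.** *If $\xi\in X$ and $\mathcal L\xi=\mu P'$ for some real $\mu$, then $P'\xi=0$.*

*Proof.* The operator $\mathcal L$ preserves parity and $P'$ is even, so we may assume that $\xi$ is even. Define $h,w,m,\chi$ as before. By Eqs. (10) and (11),

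$$
\rho r=-\mu W,\qquad L_0f+\beta w=\mu u(\rho^{-2}-1).
$$

By elliptic regularity, $f\in H^2$, and $f,h,\chi$ are smooth and even. Integrating Eq. (15) gives

$$
[f]=4\beta\rho W\chi-4\mu uW^2 .
$$

Subtracting Eq. (16), we obtain $[w]=4W\{(\beta\rho+W)\chi-(\mu u+m)W\}$.

Put $z=W/c^2$ and $\Theta=z\,d/dz$. Then $w=(\Theta+1)\chi$. By Eq. (7), $[w]=4c^2W\{(1-z)\Theta-1+\frac32z\}w$. The two expressions for $[w]$ give the closed equation

$$
(\Theta^2+\nu^2)\chi-z\big\{(\Theta-1)(\Theta+\tfrac12)+|\beta|\big\}\chi=-(\mu u+m)z .\tag{22}
$$

The Frobenius exponents at $z=0$ are $\pm i\nu$. So no nonzero homogeneous solution tends to zero there, and this includes the logarithmic case $\nu=0$. But $\chi\to0$ as $z\to0$, because $w\in H^1$. Therefore

$$
\chi=-(\mu u+m)\sum_{k\ge1}a_kz^k,\qquad a_1=\frac1{1+\nu^2},\qquad\frac{a_{k+1}}{a_k}=\frac{(k-1)(k+\frac12)+|\beta|}{(k+1)^2+\nu^2}.
$$

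All $a_k$ are positive, and the ratio equals $1-\frac5{2k}+O(k^{-2})$. Hence $k^{5/2}a_k$ has a positive limit, and the second derivative of the series diverges as $z\to1$.

On the other hand, a smooth even function of $x$ is a smooth function of $1-z=\tanh^2cx$ up to $x=0$. This forces $\mu u+m=0$ and $\chi=0$. It follows in turn that $w=0$, $m=0$, $\mu=0$, $r=0$ and $[f]=0$. So $f$ is proportional to $W'$ on $x>0$. Since $f'(0)=0$ and $W''(0)\neq0$, we get $f=0$, and hence $\xi=0$. ∎

**Proof of Theorem 1(ii).** Suppose the nonlinear statement fails. Then there are $A$, $\epsilon_n\to0$ and $t_n\to\infty$ such that the solution with datum $U_c+\epsilon_n\xi_0$ satisfies $d\le A\epsilon_n$ on $[0,t_n]$. Write

$$
U(\cdot+y(t),t)=U_c+\epsilon_n\eta(t),\qquad\langle\eta,\partial_xU_c\rangle=0,\qquad \frac{dy}{dt}=u+\epsilon_n\mu(t).
$$

The function $\eta$ is bounded in $X$, uniformly in $n$. Pairing Eq. (5) in the moving frame with $\partial_xU_c$ shows that $\mu$ is uniformly bounded too. Taylor expansion and conservation of $P$ give

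$$
\eta_t=S\partial_x(\mathcal L\eta-\mu P')+O(\epsilon_n),\qquad P'\eta=P'\xi_0+O(\epsilon_n),\tag{23}
$$

where the first error is measured in $H^{-2}\times H^{-2}$.

Average over $[0,t_n]$. The average of $\eta_t$ tends to zero. Along a subsequence, the averages of $\eta$ converge weakly in $X$ to some $\bar\eta$, and those of $\mu$ converge to some $\bar\mu$. Then $\partial_x(\mathcal L\bar\eta-\bar\mu P')=0$. Nonzero constants do not belong to $H^{-1}$, so $\mathcal L\bar\eta=\bar\mu P'$. But $P'\bar\eta=P'\xi_0\neq0$, which contradicts Proposition 2.

The linearized equation is $\xi_t=S\partial_x\mathcal L\xi$. It conserves $P'\xi$, because $\mathcal L\partial_xU_c=0$. Let $\eta$ be the component of $\xi$ orthogonal to $\partial_xU_c$. If $\eta$ were bounded, it would satisfy Eq. (23) with bounded $\mu$ and no error terms. The same contradiction would follow. ∎

## 4 Energy of the Solitonic Mode

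Including the light, the energy of the soliton (6) is $H=\frac13(4-\beta)c^3$. Its variational character depends on the sign of the coupling.

**Theorem 2.** *Let $0<|u|<1$ and $N=2c$. Consider non-vanishing finite-energy states with the momentum of $\Psi$, up to translation and phase.*

*(a) If $\beta\ge0$, then $\Psi$ is the unique global minimizer of $H$.*

*(b) If $\beta<0$, then $\Psi$ is a strict local minimizer for $u^2<1+\beta$, and it is not a local minimizer for $u^2>1+\beta$.*

*Proof.* Among these states, $\Psi$ is the unique minimizer of $\mathcal E$ (see Ref. [7, Section 1.4] and the references there). By Eq. (8) it also minimizes $D$. This proves (a).

The first part of (b) follows from Eqs. (13) and (17) and the Taylor expansion used for Eq. (18). For the second part, $c^2+\beta<0$. So there is a smooth, compactly supported $f$ with

$$
\int\big(\tfrac14f_x^2+(c^2+\beta)f^2\big)<0 .
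$$

Take $r=0$ and translate $f$ to infinity. Then $Kf\to0$ and $P'\xi\to0$, while $Q(\xi)$ tends to the integral above. Adding a small multiple of $\dot U_c$ gives $P'\xi=0$ and $Q(\xi)<0$. Along a curve of constant $P$ tangent to $\xi$, the energy decreases. ∎

The last construction also shows that the constant $c^2$ in Eq. (14) is optimal.

For $\beta>0$ we obtain an explicit binding energy. A soliton without light and with the same momentum has energy $\frac43\sqrt{1+\beta}\,c^3$. By Keller's inequality, any state carrying the light has energy at least $-\beta^3c^3/[3(1+\beta)^2]$. Separating the light from the soliton in this way therefore costs at least

$$
\frac{c^3}{3}\Big[4\big(\sqrt{1+\beta}-1\big)+\frac{\beta(1+2\beta)}{(1+\beta)^2}\Big]>0 .
$$

In Ref. [1], binding for $\beta<0$ was inferred from negative values of the atomic energy $E_a=\int(\frac12|\psi_x|^2+\frac{1+\beta}2V^2+\beta I|\psi|^2)$. Direct evaluation gives $E_a=2\beta c+\frac23(2-\beta)c^3$. The negative term is the uniform light shift $\beta N$. Every unstable soliton has $c^2\le|\beta|$ and hence $E_a<0$. A negative $E_a$ is therefore no evidence of stability.

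For $\beta\ge0$ the results extend to several guided modes. Replace $2V$ in Eq. (2) by $bV$, where $b=\ell(\ell+1)$ and $\ell$ is a positive integer. The well $W$ then has $\ell$ modes, with $\lambda_j=j^2c^2$. Populate them with mutually incoherent beams of powers $N_j=4jc/b$. The sharp Lieb–Thirring inequality $\sum_j\lambda_j^{3/2}\le\frac3{16}b^2\|V\|^2$ [16] gives

$$
D_\ell(V):=\tfrac12\|V\|^2-\frac1b\sum_{j=1}^{\ell}N_j\lambda_j(V)\ge\frac4{b^2}\sum_{j=1}^{\ell}\Big(\tfrac23\lambda_j^{3/2}-jc\lambda_j\Big)\ge-\frac{c^3}3=D_\ell(W).
$$

Thus $D_\ell'(W)=0$, which says that the total intensity equals $W$. So $\Psi$ is again an exact solution. For $\beta\ge0$, the proofs of Theorems 1(i) and 2(a) use only that $D$ is smooth near $W$ and minimal there, so they apply to $D_\ell$. For $\ell=2$, the two polarizations can carry the profiles $\operatorname{sech}^2cx$ and $\operatorname{sech}cx\tanh cx$.

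## 5 Conclusion

We have determined the stability of the solitons of Ref. [1] for all admissible couplings and velocities, with the light responding to the atoms. For repulsive light-matter coupling they are always nonlinearly stable, and the grey ones minimize the energy globally. For attractive coupling they are nonlinearly stable when $\tan^2\theta<g/|\alpha|$ and linearly unstable otherwise. The example $\theta=\pi/4$, $|\alpha|<g$ plotted in Ref. [1] lies in the stable region, but the criterion $dP/du<0$ misses the threshold. Stability does not require exact tuning of the optical power.

Beyond the threshold we have proved that small perturbations are amplified by arbitrarily large factors. We have not proved that they grow exponentially or reach order one. The supersonic solitons are embedded in the sound spectrum, and the formal theory of embedded solitons [17] suggests a slow, one-sided radiative decay. Establishing that decay, and including a longitudinal trap, remain open.
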